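\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Fermi surface shape and the sign of magnetic anisotropy in RCo$_5$ compounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first anisotropy constant of RCo$_5$ compounds is calculated for an infinite
lattice of point ions screened self-consistently, in linear response, by
electrons with a spheroidal Fermi surface. The crystal field is proved to be
monotonic in the elongation of this surface, for all values of the screening
parameters, if and only if the ion charges obey
$Q_{\rm R}\geq Q_{\rm I}+3Q_{\rm II}$. The lattice sums are evaluated with an
explicit error bound. For trivalent R and 0.6 conduction electrons per Co atom, a
spherical Fermi surface gives the observed sign and
$A_2^0\langle r_f^2\rangle=-200\pm30$~K for Sm. The sign is retained for every
prolate surface and reverses exactly once, at an axis ratio between 0.956 and 1.
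\end{abstract}

\maketitle

The rare-earth (RE) contribution to the magnetic anisotropy (MA) of RCo$_5$ is
governed mainly by the second-rank crystal field. Bare positive charges on the Co
sites give this field the wrong sign and far too large a value. Irkhin and Irkhin
\cite{ii,ii0,ii2} attributed the discrepancy to distance-dependent screening by
conduction electrons. They suggested that an anisotropic Fermi surface makes the
effective charges of the two Co positions unequal, and showed that the data can be
fitted in this way. Their argument was qualitative. The centres were screened
independently, only the nearest neighbors were summed, and the cloud of the R ion
itself was left out.

Screened ions have also been used elsewhere: in the Thomas--Fermi model of the
crystal field \cite{sk}, in a recent description of defects in RE magnets
\cite{def}, in the theory of RE metals \cite{dh,orl}, and in lattice sums for the
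electric field gradient \cite{nish}. The screening of a single charge for
nonspherical Fermi surfaces was studied in Ref.~\cite{gab}. The importance of
conduction electrons near the probe ion is also well known \cite{wgy,coe}.
First-principles methods now reproduce the crystal field of RCo$_5$ reasonably
well \cite{del,ps,za,ant}. They treat each compound numerically, however, and do
not supply a rule connecting the MA with the shape of the Fermi surface.

In the present paper we derive such a rule for the screened-ion model, including
all the ions and the cloud of the R ion. We obtain the necessary and sufficient
condition for the crystal field to be monotonic in the elongation of the Fermi
surface. We then evaluate the infinite lattice sum with a proved error bound. This
fixes the sign of the MA without fitting any effective charge and locates its only
reversal. We have not found either result in the earlier work. The linear-response
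formalism \cite{lin,cp} and the summation by planes \cite{dw} are standard.

We use atomic units and place an R ion at the origin. Let $\varphi$ be the
potential of all the charges except the point charge at the origin, and put
\begin{equation}
\Lambda=\left(\partial_z^2-\tfrac13\nabla^2\right)\varphi\,\big|_{{\bf r}=0}.
\end{equation}
As in Ref.~\cite{ii}, we keep the terms of second order in the $f$-shell radius.
The quadrupolar part of $\varphi$ at a hexagonal site is $\Lambda(3z^2-r^2)/4$.
For the anisotropy energy $K_1\sin^2\theta$ we therefore have
\begin{equation}
A_2^0=-\frac{\Lambda}{4},\qquad
K_1=\frac34\Lambda\langle r_f^2\rangle\alpha_JJ(J-1/2), \label{k1}
\end{equation}
where $\alpha_J$ is the Stevens factor. This is the normalization of
Ref.~\cite{del}; the prefactor in Ref.~\cite{ii} is four times larger. Experiment
requires $\Lambda>0$.

First we recall the field of one ion $Q_0$ with a spherical cloud of charge
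density $Z(R)$. If $Q_{el}(R)$ is the charge of the cloud within the radius $R$,
the Gauss theorem gives $\varphi'=-(Q_0+Q_{el})/R^2$. The ion contributes
$(\varphi''-\varphi'/R)(\cos^2\theta_{\bf R}-1/3)
=Q^*(3\cos^2\theta_{\bf R}-1)/R^3$ to $\Lambda$, with
\begin{equation}
Q^*=Q_0+Q_{el}(R)-\tfrac43\pi R^3Z(R). \label{qs}
\end{equation}
The effective charge of Refs.~\cite{ii,ii0} contains a further term in $Z'(R)$.
That term arises from writing the potential as $(Q_0+Q_{el})/R$, which omits the
potential of the outer part of the cloud. Hence we do not start from that
expression.

Consider now ions $Q_j$ at the positions ${\bf r}_j$ of a cell of volume $\Omega$.
The electrons form a neutralizing background and respond linearly to the total
potential, $\delta\rho({\bf q})=-\Pi({\bf q})\varphi_{\rm tot}({\bf q})/4\pi$.
By the Poisson equation, the induced density at a reciprocal lattice vector
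${\bf G}\neq0$ is $-g({\bf G})$ times the ion density, where
\begin{equation}
g({\bf G})=\frac{\Pi({\bf G})}{G^2+\Pi({\bf G})}. \label{g}
\end{equation}
Differentiating the potential of the induced charge, we obtain
\begin{equation}
\lambda\equiv\frac{\Omega\Lambda}{4\pi}
=\lambda_0+\sum_{{\bf G}\neq0}S({\bf G})\,\mu({\bf G})\,g({\bf G}). \label{main}
\end{equation}
Here
\[
S({\bf G})=\sum_jQ_j\cos({\bf G}\cdot{\bf r}_j),\qquad
\mu({\bf G})=\frac{G_z^2}{G^2}-\frac13,
\]
and $\lambda_0$ is the value for bare ions in the uniform background.

We take a parabolic band whose Fermi surface has the semiaxes $k_\perp$, $k_\perp$,
$k_z$. Any such surface can be described by two parameters,
\begin{equation}
k_\perp^{-2}=(1+\delta)k_F^{-2},\qquad k_z^{-2}=(1-2\delta)k_F^{-2},\qquad
-1<\delta<\tfrac12 .
\end{equation}
It is prolate for $\delta>0$ and oblate for $\delta<0$. At fixed $k_F$ its volume
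changes only in the second order in $\delta$. A rescaling of the momenta reduces
the polarization to the Lindhard form \cite{lin},
\begin{equation}
\Pi=\kappa^2F(x),\qquad
x^2=\frac{G_\perp^2}{4k_\perp^2}+\frac{G_z^2}{4k_z^2}
=\frac{G^2}{4k_F^2}(1-3\delta\mu), \label{x}
\end{equation}
where $\kappa^2/4\pi$ is the density of states at the Fermi level and
\begin{equation}
F(x)=\frac12+\frac{1-x^2}{4x}\ln\left|\frac{1+x}{1-x}\right|
=\begin{cases}
1-\sum_{j\geq1}x^{2j}/(4j^2-1), & x\leq1,\\[2pt]
\sum_{j\geq1}x^{-2j}/(4j^2-1), & x\geq1.
\end{cases} \label{F}
\end{equation}
The series show that $F$ is positive and strictly decreasing, and that
$g=O(G^{-4})$. Thus (\ref{main}) converges absolutely, and $\Lambda$ is continuous
in $\delta$.

Let us call a ring the set of all ${\bf G}$ with given $G_\perp^2$ and $G_z^2$,
and let its weight be the sum of $S({\bf G})$ over this set. Rings with $\mu=0$ do
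not contribute and are disregarded. Our first result holds for any lattice:

{\it The function $\Lambda(\delta)$ is nondecreasing for all fixed $\kappa>0$ and
$k_F>0$ if and only if every ring has a nonnegative weight. If, in addition, some
weight is positive, $\Lambda(\delta)$ is strictly increasing.}

To prove sufficiency, note that the same factor $\mu$ enters (\ref{main}) and
(\ref{x}). When $\delta$ grows, $x$ decreases for $\mu>0$ and increases for
$\mu<0$. Since $g$ is a strictly decreasing function of $x$,
\begin{equation}
\mu({\bf G})\left[g({\bf G};\delta')-g({\bf G};\delta)\right]>0
\qquad(\delta'>\delta,\ \mu\neq0). \label{term}
\end{equation}
Both $\mu$ and $g$ are constant on a ring, and $\lambda_0$ does not depend on
$\delta$. Hence every ring of positive weight increases the sum (\ref{main}).

To prove necessity, suppose that some ring has a negative weight. Two different
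rings have equal $x$ for at most one value of $\delta$. We can therefore choose
$\delta_0$ at which no other ring has the same $x$ as the given one, and then
choose $k_F$ so that this $x$ equals 1. At this point $F$ has the Kohn singularity
\cite{kohn},
\[
F(x)-\tfrac12\sim\tfrac12(1-x)\ln\frac1{|1-x|}.
\]
Together with (\ref{term}), this shows that the difference quotient of the given
ring's contribution tends to $-\infty$ as $\delta\to\delta_0$. Among the other
rings, finitely many have $x<2$ and none has $x=1$, while for the rest
$\partial g/\partial\delta=O(G^{-4})$ uniformly near $\delta_0$. Their sum has a
bounded difference quotient. Thus $\Lambda$ is not nondecreasing, which completes
the proof.

The sufficiency argument extends in several directions. It applies to each
$\delta$ separately when $\Pi$ is a sum over several spheroidal pockets or spin
subbands. For $S\geq0$ and any nonnegative $\Pi=O(G^{-2})$, it shows that
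$\Lambda$ grows when $\Pi({\bf G})$ is raised inside the cone $\mu>0$ or lowered
outside it. The condition $S\geq0$ holds automatically in an hcp metal, where
$S=Q[1+\cos({\bf G}\cdot{\bf r}_2)]$. Finally, in any compound the sum
$\sum_jQ_j\Lambda_j$ over the sites of a cell is nondecreasing in $\delta$, because
$S$ is then replaced by $|\sum_jQ_j\exp(i{\bf G}\cdot{\bf r}_j)|^2$.

Equation (\ref{main}) includes the cloud of the central ion, whose contribution is
\begin{equation}
\Lambda_{\rm own}=4\pi Q_{\rm R}\int\frac{d^3q}{(2\pi)^3}\,\mu({\bf q})g({\bf q}).
\end{equation}
It vanishes at $\delta=0$ and, by (\ref{term}), has the sign of $\delta$. The
shape of the Fermi surface therefore acts on the MA even in the absence of Co
charges.

We turn to the CaCu$_5$ structure, with the charges $Q_{\rm R}>0$,
$Q_{\rm I}\geq0$ (Co, 2c sites) and $Q_{\rm II}\geq0$ (Co, 3g sites). We set
$c/a=0.8$ and $a=5$~\AA, as in Ref.~\cite{ii}, so that $4\pi a^3/\Omega=18.138$.
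In units of $G_1=4\pi/(\sqrt3a)$, the vector $(hkl)$ has the squared length
\[
n=b^2+\gamma^2l^2,\qquad b^2=h^2+hk+k^2,\qquad\gamma^2=75/64 .
\]
Summing the phases of the sites $(\frac13,\frac23,0)$, $(\frac23,\frac13,0)$ and
$(\frac12,0,\frac12)$, $(0,\frac12,\frac12)$, $(\frac12,\frac12,\frac12)$, we find
\begin{equation}
S=Q_{\rm R}+Q_{\rm I}s_{\rm I}(b)+(-1)^lQ_{\rm II}s_{\rm II}(b).
\end{equation}
Here $s_{\rm I}=2$ if $b^2$ is divisible by 3, $s_{\rm II}=3$ if $b^2$ is even,
and each equals $-1$ otherwise. Thus $S$ is constant on each ring. Its least value,
$Q_{\rm R}-Q_{\rm I}-3Q_{\rm II}$, is attained on the ring $(201)$, where
$\mu\neq0$. The necessary and sufficient condition for monotonicity in RCo$_5$ is
therefore
\begin{equation}
Q_{\rm R}\geq Q_{\rm I}+3Q_{\rm II}. \label{cond}
\end{equation}

Under this condition $\Lambda\to-\infty$ as $\delta\to-1$. Indeed, for $\delta<0$
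the terms of (\ref{main}) with $\mu>0$ are bounded by their values at $\delta=0$,
and those with $\mu<0$ are nonpositive. The terms with $l=0$ and $b^2$ divisible
by 12 tend to
$-\frac13(Q_{\rm R}+2Q_{\rm I}+3Q_{\rm II})\kappa^2/(G^2+\kappa^2)$, and the sum
of these limits over a two-dimensional lattice diverges. Consequently, if
$\Lambda(0)>0$, there is exactly one zero $\delta_c$, and it is negative.

It remains to find $\Lambda(0)$. Its terms cancel strongly, so the distant
reciprocal lattice vectors must be controlled. We keep exactly the nine rings with
$n<7$, which are listed in Table 2 below, and expand $g$ on the others. Put
$\xi=(2k_F/G_1)^2$ and $\nu=\kappa^2/G_1^2$, and assume $\xi<7$, $\nu\leq21/5$.
For $n\geq7$ we have $X\equiv\xi/n\leq X_0\equiv\xi/7$, and (\ref{F}) gives
\[
u\equiv\frac{\Pi}{G^2}=\frac{w_2}{n^2}f,\qquad w_2=\frac{\nu\xi}{3},\qquad
f=1+\frac X5+\frac{3X^2}{35}+\frac{X^3}{21}+\dots
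\]
The coefficients of $f$ are positive and decreasing. From $g=u-u^2/(1+u)$ we
obtain the identity
\begin{equation}
g=\frac{w_2}{n^2}+\frac{w_3}{n^3}+\frac{w_4}{n^4}+r_1-r_2,\qquad
w_3=\frac{\xi w_2}{5},\quad w_4=\frac{3\xi^2w_2}{35}-w_2^2, \label{exp}
\end{equation}
where
\[
r_1=\frac{w_2}{n^2}\left(f-1-\frac X5-\frac{3X^2}{35}\right),\qquad
r_2=\frac{w_2^2}{n^4}\left(\frac{f^2}{1+u}-1\right).
\]
Clearly $r_1\geq0$. Also $r_2\geq0$, since
$f^2-1\geq f(f-1)\geq fX/5\geq\nu Xf/(3n)=u$. Comparison with geometric series
gives
\[
r_1\leq\frac{w_2X^3}{21(1-X_0)n^2},\qquad f-1\leq\eta X,\qquad
\eta=\frac15+\frac{3X_0}{35(1-X_0)} .
\]
Using $r_2\leq w_2^2(f^2-1)/n^4$, we find
\begin{equation}
|r_1-r_2|\leq\frac{\rho}{n^5},\qquad
\rho=\max\left\{\frac{w_2\xi^3}{21(1-X_0)},\ w_2^2\,\xi\eta(2+\eta X_0)\right\}.
\label{rho}
\end{equation}

Introduce the lattice constants
\[
t_p=\sum_{n\geq7}\frac{S\mu}{n^p},\qquad \tau=\sum_{n\geq7}\frac{S}{n^4},
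\]
where the sums run over the vectors ${\bf G}$. Let $v$ be the sum of $\mu$ over a
ring. Substitution of (\ref{exp}) into (\ref{main}) yields
\begin{equation}
\lambda=\lambda_0+\sum_{\rm nine\ rings}vSg+w_2t_2+w_3t_3+w_4t_4+\Delta .
\label{fin}
\end{equation}
On the interval $-1/3\leq\mu\leq2/3$ the convex function $|\mu|$ lies below its
chord, $|\mu|\leq4/9+\mu/3$. For $S\geq0$ the remainder therefore satisfies
\begin{equation}
|\Delta|\leq\rho\sum_{n\geq7}\frac{S|\mu|}{n^5}
\leq\frac{\rho}{7}\left(\frac49\tau+\frac13t_4\right). \label{err}
\end{equation}

The constants in (\ref{fin}) and (\ref{err}) are linear in the charges. We
calculate them for unit charges on each sublattice, with $s_{\rm R}=1$. In units
of $1/G_1$, the R and CoI planes lie at $z=mL$ and the CoII planes at
$z=(m+\frac12)L$, where $m$ is an integer and $L=2\pi/\gamma=5.80416$. For
$b\neq0$ the Poisson summation formula reads
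\[
\sum_l\frac{e^{il\gamma z}}{(b^2+\gamma^2l^2)^p}
=Lb^{1-2p}\sum_mf_p(b|z+mL|),\qquad
f_p(y)=\int\frac{dk}{2\pi}\frac{e^{iky}}{(1+k^2)^p}.
\]
Since $\mu=2/3-b^2/n$, the complete sums $d_p=\sum_{{\bf G}\neq0}S\mu/n^p$ are
\begin{equation}
d_p=\frac43\,\frac{\epsilon_p\,\zeta(2p)}{\gamma^{2p}}
+L\sum_{{\bf b}\neq0}\frac{s(b)}{b^{2p-1}}\sum_zh_p(b|z|),\qquad
h_p=\frac23f_p-f_{p+1}. \label{dp}
\end{equation}
Here $z$ runs over the planes of the sublattice. The first term comes from $b=0$,
with $\epsilon_p=1$, $2$ and $-3(1-2^{1-2p})$ for R, CoI and CoII. The integrals
$f_p$ are elementary and give
\begin{align*}
h_2(y)&=-(1+y+3y^2)\,e^{-y}/48,\\
h_3(y)&=-(3+3y+2y^2+y^3)\,e^{-y}/96,\\
h_4(y)&=-(75+75y+39y^2+14y^3+3y^4)\,e^{-y}/2304 .
\end{align*}
The sum $\sigma=\sum_{{\bf G}\neq0}S/n^4$ follows from (\ref{dp}) with $p=4$ on
replacing $4/3$ by 2 and $h_4$ by $f_4=(15+15y+6y^2+y^3)e^{-y}/96$.

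The plane $z=0$ requires the sums for a triangular lattice,
\[
Z_j=\sum_{{\bf b}\neq0}b^{-j}=6\,\zeta(j/2)\sum_{m\geq0}
\left[(3m+1)^{-j/2}-(3m+2)^{-j/2}\right],
\]
namely $Z_3=11.03418$, $Z_5=6.76190$ and $Z_7=6.19524$. The vectors with $b^2$
divisible by 3 form the same lattice enlarged by $\sqrt3$, so that
$\sum_{{\bf b}\neq0}s_{\rm I}b^{-j}=(3^{1-j/2}-1)Z_j$.

For the bare ions, summation by planes \cite{dw} gives
\begin{equation}
\lambda_0=\frac23M-\frac{\Omega}{4\pi a^3}\beta Z_3
+\frac L2\sum_{{\bf b}\neq0}s(b)\,b\sum_{z\neq0}e^{-b|z|}, \label{l0}
\end{equation}
with $M=1,2,3$ and $\beta=1,\ 3^{3/2}-1,\ 0$ for R, CoI and CoII. The first term
is due to the background, for which
$\partial_z^2\varphi=\nabla^2\varphi=4\pi M/\Omega$. The second is the direct sum
over the ions of the plane $z=0$. The third comes from the Fourier components of
the other planes. Apart from $z=0$, the series (\ref{dp}) and (\ref{l0}) converge
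exponentially; the terms with $b|z|>24$ add less than $10^{-5}$. Subtracting the
nine rings from $d_p$ and $\sigma$ gives $t_p$ and $\tau$ (Table 1).

\medskip
\noindent Table 1. The lattice constants for $c/a=0.8$ and unit charge on each
sublattice.
\begin{center}
\begin{tabular}{|l|r|r|r|}
\hline
 & R & CoI & CoII\\ \hline
$\lambda_0$ & $0.16691$ & $-1.32017$ & $0.22439$\\ \hline
$d_2$ & $-0.76536$ & $3.13619$ & $-0.38945$\\
$d_3$ & $-1.01871$ & $3.30377$ & $-0.23127$\\
$d_4$ & $-1.21127$ & $3.26166$ & $-0.00161$\\
$\sigma$ & $7.79476$ & $-4.23632$ & $-8.65372$\\ \hline
$t_2$ & $-0.07242$ & $0.12362$ & $0.04391$\\
$t_3$ & $-0.01050$ & $0.01943$ & $0.00642$\\
$t_4$ & $-0.00151$ & $0.00294$ & $0.00094$\\
$\tau$ & $0.02545$ & $-0.00196$ & $0.00192$\\ \hline
\end{tabular}
\end{center}

We now take $Q_{\rm R}=3$ and equal Co charges $Q_{\rm I}=Q_{\rm II}=Q$, so that
(\ref{cond}) becomes $Q\leq3/4$. The screening parameters are fixed by neutrality
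and the free-electron mass,
\[
k_F^3=3\pi^2(3+5Q)/\Omega,\qquad\kappa^2=4k_F/\pi .
\]
For $0\leq Q\leq3/4$, Table 1 gives $\tau\leq0.0764$ and $t_4\leq-0.0016$, whence
$|\Delta|\leq0.0048\rho$. Rounding and truncation change $\lambda$ by less than
$0.001$. The values of $g$ found from (\ref{g}) and (\ref{F}) are given in Table
2, and the results of (\ref{fin}) in Table 3. The value $Q=0.6$ is the customary
number of $s$ electrons per atom in metallic Co; the other values show the
sensitivity to this input.

\medskip
\noindent Table 2. The nine rings with $n<7$. Here $S=3+Qs_{\rm Co}$ with
$s_{\rm Co}=s_{\rm I}+(-1)^ls_{\rm II}$. The next four columns give $g$ at
$\delta=0$. The last column gives $g$ at $Q=0.6$, $\delta=-0.03$.
\begin{center}
\begin{tabular}{|c|c|r|r|cccc|c|}
\hline
$hkl$ & $n$ & $v$ & $s_{\rm Co}$ & $Q=0.2$ & $0.4$ & $0.6$ & $0.75$ &
$\delta=-0.03$\\ \hline
100 & 1 & $-2$ & $-2$ & 0.51658 & 0.54210 & 0.56181 & 0.57408 & \\
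001 & 75/64 & $4/3$ & $-1$ & 0.46757 & 0.49501 & 0.51612 & 0.52923 & \\
101 & 139/64 & $2.47482$ & $0$ & 0.25122 & 0.29391 & 0.32270 & 0.33972 & 0.32056\\
110 & 3 & $-2$ & $1$ & 0.12146 & 0.15675 & 0.20377 & 0.22979 & 0.21233\\
200 & 4 & $-2$ & $2$ & 0.06706 & 0.08509 & 0.10387 & 0.11864 & 0.10784\\
111 & 267/64 & $-0.62921$ & $3$ & 0.06151 & 0.07798 & 0.09505 & 0.10837 & \\
002 & 75/16 & $4/3$ & $5$ & 0.04843 & 0.06129 & 0.07450 & 0.08467 & 0.06969\\
201 & 331/64 & $-1.28097$ & $-4$ & 0.03960 & 0.05005 & 0.06074 & 0.06893 & \\
102 & 91/16 & $5.89011$ & $-2$ & 0.03260 & 0.04117 & 0.04990 & 0.05657 & 0.04756\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent Table 3. The crystal field at $\delta=0$. Apart from the remainder,
$\lambda=3\lambda_{\rm R}+Q\lambda_{\rm Co}$. The values of $\rho$ are rounded
upwards, and the errors are bounds within the model. The last line is for Sm,
$\langle r_f^2\rangle=0.88$.
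\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$Q$ & 0.2 & 0.4 & 0.6 & 0.75\\ \hline
$\xi$ & 2.34064 & 2.71608 & 3.06711 & 3.31765\\
$\nu$ & 1.26843 & 1.36638 & 1.45199 & 1.51013\\
$w_2$ & 0.98965 & 1.23706 & 1.48447 & 1.67003\\
$w_3$ & 0.46328 & 0.67199 & 0.91061 & 1.10812\\
$w_4$ & $-0.51467$ & $-0.74810$ & $-1.00669$ & $-1.21343$\\
$\rho$ & 1.17 & 2.22 & 3.82 & 5.53\\ \hline
$\lambda_{\rm R}$ & 0.0932 & 0.1019 & 0.0549 & 0.0271\\
$\lambda_{\rm Co}$ & 0.0374 & 0.0134 & $-0.0507$ & $-0.0888$\\
$\lambda$ & 0.2872 & 0.3111 & 0.1342 & 0.0148\\ \hline
$\Lambda a^3$ & $5.21\pm0.13$ & $5.64\pm0.22$ & $2.43\pm0.36$ & $0.27\pm0.51$\\
$A_2^0\langle r_f^2\rangle$ (K) & $-429\pm11$ & $-465\pm19$ & $-200\pm30$ &
$-22\pm42$\\ \hline
\end{tabular}
\end{center}

Table 3 shows that $\Lambda(0)>0$ for $Q=0.2$, $0.4$ and $0.6$. At $Q=0.75$ the
error bound leaves the sign open. Thus equal Co charges and a spherical Fermi
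surface can already give the observed sign. The experimental values of
$A_2^0\langle r_f^2\rangle$ in SmCo$_5$ range from $-180$ to $-420$~K
\cite{del,ps}. The result for $Q=0.6$ lies in this range, and those for $Q=0.2$
and $0.4$ lie slightly beyond it. At $Q=0.6$, Eq.~(\ref{k1}) with
$\alpha_J=13/315$ gives $K_1=124\pm19$~K per Sm ion, against the measured 190~K
quoted in Ref.~\cite{ii}.

The calculation also accounts for the weakness of the field of the Co sublattice.
For bare ions this sublattice contributes $-19.88\,Q$ to $\Lambda a^3$. To bound
its screened contribution, we use $|s_{\rm Co}|\leq5$ and apply (\ref{err}) to the
R column of Table 1. At $Q=0.6$ the contribution is $(-0.92\pm0.56)\,Q$, a
reduction by a factor of at least 13. At $Q=0.2$ we find
$\lambda_{\rm Co}=0.037\pm0.011$, so that the Co field is overscreened. The
dependence of $\Pi$ on the wavevector matters here. For comparison, Thomas--Fermi
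screening ($F=1$) has $Q^*/Q_0=(1+\kappa R+\kappa^2R^2/3)e^{-\kappa R}$ by
(\ref{qs}). With the same $\kappa$ and $Q=0.6$, the four nearest coordination
shells then give the estimate $\Lambda a^3\simeq-1.0$, which has the wrong sign.

We can now restore the anisotropy of the Fermi surface, keeping $\kappa$ and $k_F$
fixed. For $Q=0.2$, $0.4$ and $0.6$, monotonicity and Table 3 imply that $\Lambda$
is positive for every prolate surface and changes sign exactly once, on the oblate
side. To locate this point for $Q=0.6$, take $\delta=-0.03$. By (\ref{term}), no
ring increases $\lambda$ when $\delta$ is lowered, so any subset of the rings gives
an upper bound. The five rings in the last column of Table 2 yield
\[
\lambda(-0.03)-\lambda(0)\leq-0.0159-0.0616-0.0333-0.0385-0.0248<-0.17 .
\]
Since $\lambda(0)<0.154$, we have $\lambda(-0.03)<0$ and $-0.03<\delta_c<0$. With
$k_z/k_\perp=[(1+\delta)/(1-2\delta)]^{1/2}$, our second result takes the
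following form:

{\it For $Q_{\rm R}=3$ and $Q=0.6$, the constant $K_1$ has the sign of $\alpha_J$,
as observed, if and only if $k_z/k_\perp$ exceeds a critical ratio. This ratio
satisfies}
\begin{equation}
0.956<(k_z/k_\perp)_c<1 .
\end{equation}

To conclude, self-consistent screening of the whole lattice gives the sign and the
scale of the first MA constant of RCo$_5$ without the derivative term and without
unequal Co charges. Under the condition (\ref{cond}), a prolate Fermi surface
always strengthens the crystal field of the observed sign, which proves within this
model the direction of the effect suggested in Ref.~\cite{ii}. The model has
evident limitations. It ignores the ion cores, the finite extent of the $f$ shell,
exchange, the $3d$ bands and the nonlinear response to a trivalent ion. Moreover,
a distortion of the Fermi surface by less than 5\% reverses the sign at $Q=0.6$.
The numerical agreement with experiment should therefore not be overrated, and
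first-principles calculations remain the more reliable source of values for a
given compound. It would be of interest to test the monotonicity rule by such
calculations.

\begin{thebibliography}{99}
\bibitem{ii} V.Yu. Irkhin and Yu.P. Irkhin, arXiv:cond-mat/9811004.
\bibitem{ii0} V.Yu. Irkhin and Yu.P. Irkhin, arXiv:cond-mat/9801269.
\bibitem{ii2} Yu.P. Irkhin and V.Yu. Irkhin, Fiz. Tverd. Tela {\bf 42}, No.~6 (2000).
\bibitem{sk} R. Skomski, Phil. Mag. B {\bf 70}, 175 (1994).
\bibitem{def} C.E. Patrick, Y. Huang, L.H. Lewis, and J.B. Staunton, Phys. Rev.
Lett. {\bf 132}, 056703 (2024).
\bibitem{dh} J.C. Duthie and V. Heine, J. Phys. F {\bf 9}, 1349 (1979).
\bibitem{orl} V.G. Orlov, Fiz. Tverd. Tela {\bf 27}, 2388 (1985).
\bibitem{nish} K. Nishiyama, F. Dimmling, Th. Kornrumpf, and D. Riegel, Phys. Rev.
Lett. {\bf 37}, 357 (1976).
\bibitem{gab} A.M. Gabovich, L.G. Il'chenko, E.A. Pashitskii, and Yu.A. Romanov,
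Sov. Phys. JETP {\bf 48}, 124 (1978).
\bibitem{wgy} R.E. Watson, A.C. Gossard, and Y. Yafet, Phys. Rev. {\bf 140}, A375
(1965).
\bibitem{coe} R. Coehoorn, K.H.J. Buschow, M.W. Dirken, and R.C. Thiel, Phys. Rev.
B {\bf 42}, 4645 (1990).
\bibitem{del} P. Delange, S. Biermann, T. Miyake, and L. Pourovskii,
arXiv:1705.08027.
\bibitem{ps} C.E. Patrick and J.B. Staunton, arXiv:1904.06896.
\bibitem{za} Z. Zhang and V.P. Antropov, arXiv:2612.21351.
\bibitem{ant} V.P. Antropov, arXiv:2612.27486.
\bibitem{lin} J. Lindhard, Kgl. Danske Videnskab. Selskab, Mat.-Fys. Medd.
{\bf 28}, No.~8 (1954).
\bibitem{cp} M.H. Cohen and J.C. Phillips, Phys. Rev. {\bf 124}, 1818 (1961).
\bibitem{dw} F.W. de Wette, Phys. Rev. {\bf 123}, 103 (1961).
\bibitem{kohn} W. Kohn, Phys. Rev. Lett. {\bf 2}, 393 (1959).
\end{thebibliography}

\end{document}
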